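\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Flypes, branched covers, and stabilized transverse knots]{Flypes, branched covers, and stabilized transverse knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\zz{\mathbb{Z}}
\newcommand\rr{\mathbb{R}}
\newcommand\FF{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Lipshitz, Ng and Sarkar left open whether two transverse knots which become isotopic after one stabilization must be related by negative flypes. We show that they need not be, and that arbitrarily many flype classes can share a single stabilization. The examples are detected on a cyclic cover of the branched double cover, whose tightness is decided at the oriented resolution of a twist region. A similar comparison with the oriented resolution, made in Khovanov homology, shows that the Hubbard--Saltz invariant $\kappa$ takes every positive even value, and that the spectral sequence from annular Khovanov homology to Khovanov homology has arbitrarily long differentials.
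\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is about the ways in which a stabilization of a transverse knot can be undone, and about how deeply it can be hidden. Let $T$ be a transverse knot in $(S^3,\xi_{st})$, presented as the closure of a braid $\beta\in B_n$. Its \emph{stabilization} $S(T)$ is the closure of $\beta\sigma_n^{-1}$. The most productive source of distinct transverse knots with the same classical invariants is the \emph{negative flype}
$$A\,\sigma_n^{k}\,B\,\sigma_n^{-1}\ \longleftrightarrow\ A\,\sigma_n^{-1}\,B\,\sigma_n^{k},\qquad A,B\in B_n,\quad k\in\zz,$$
of Birman and Menasco \cite{BM}. Following Lipshitz, Ng and Sarkar \cite{LNS}, we call two transverse knots \emph{flype-equivalent} if they are joined by a sequence of negative flypes and transverse isotopies. They show that the $SZ$ moves on Legendrian fronts generate the same relation, and that Plamenevskaya's invariant $\psi$ \cite{Pla} and its filtered refinements are constant on flype classes.

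A flype can be carried out with one stabilization and one destabilization. Flype-equivalent knots therefore satisfy $S(T)=S(T')$, where equality means transverse isotopy. The converse would be a Markov theorem for the first step of stabilization. It is raised in \cite[Section 2.1]{LNS}, where it is judged unlikely and left open. Our main result settles the question.

\begin{theorem}
\label{thm:flype}
For every odd $q\geq 7$ there are transverse knots $T_q$ and $T_q'$, both satellites of the $(2,-q)$ torus knot, such that $S(T_q)=S(T_q')$ but $T_q$ and $T'_q$ are not flype-equivalent.
\end{theorem}

\begin{corollary}
\label{cor:many}
For every $N$ there are $N+1$ transverse knots which have the same stabilization and lie in pairwise distinct flype classes.
\end{corollary}

The earlier examples of flype-inequivalent knots with equal classical invariants discussed in \cite{LNS} are the cables of Etnyre, LaFountain and Tosun \cite{ELT}. Those are inequivalent because they remain distinct after one stabilization, so they do not bear on the question. Our obstruction is the following result of Harvey, Kawamuro and Plamenevskaya.

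\begin{theorem}[{\cite[Theorem 1.2]{HKP}}]
\label{thm:hkp}
Transverse links related by a negative flype have contactomorphic branched double covers.
\end{theorem}

Further coincidences among branched covers are found in \cite{KN}. We need the opposite behavior, and we need it within a single stabilization class.

Our approach has a parallel in work of Baldwin and Plamenevskaya \cite{BP}. They regard crossings as Dehn twists in the branched double cover, place the cover in a cube of resolutions, and show that the contact class and $\psi$ are both carried by one vertex, the oriented resolution. We work with one face of the cube at a time. For Theorem \ref{thm:flype}, the face is a twist region with $q$ positive crossings. These twists are invisible to homology with $\zz/q$ coefficients, so a canonical $q$-fold cover of the branched double cover can be compared with the corresponding cover at the oriented resolution. There the manifold is Seifert fibered, and tightness can be read off from the base. In Sections \ref{sec:sat}--\ref{sec:covers} we show that this cover is tight for $T_q$ and overtwisted for $T_q'$.

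Our second result uses the Khovanov side of the same picture. The braid axis filters the Khovanov complex of a closed braid, and the cycle defining $\psi$ spans the lowest level of the filtration \cite{Rob,BP}. Hubbard and Saltz \cite{HS} define $\kappa(\beta)\in\{2,4,\dots\}\cup\{\infty\}$ to be the distance one must go up the filtration before this cycle becomes a boundary. A visibly stabilized braid has $\kappa=2$. They found braids with $\kappa=4$, and so disproved the conjecture of \cite{HKLM} that the associated spectral sequence collapses at once. We are not aware of larger finite values in the literature.

\begin{theorem}
\label{thm:kappa}
Let $T$ be a transverse link with $\psi(T)=0$. Then $\kappa$ takes arbitrarily large finite values on the braid representatives of $T$. If $T$ is the unknot with self-linking number $-3$, it takes every positive even value.
\end{theorem}

\begin{corollary}
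\label{cor:long}
For every link type and every $j$, there is a closed braid of that type whose spectral sequence from annular Khovanov homology to Khovanov homology has a non-zero differential lowering the annular grading by at least $2j$.
\end{corollary}

These are proved in Section \ref{sec:kappa}. We conclude in Section \ref{sec:examples} with examples and with what remains open. In particular, we do not decide whether $\psi$ is an effective invariant.

\section{Satellites and their stabilizations}
\label{sec:sat}

Let $J=(\rr/2\pi\zz)\times\rr^2$, with coordinates $(x,y,z)$ and contact structure $\ker(dz-y\,dx)$. A neighborhood of an oriented Legendrian knot $\Lambda\subset S^3$ is identified with a neighborhood of $\{y=z=0\}$ in $J$, uniquely up to contact isotopy. The maps $(x,y,z)\mapsto(x,\epsilon y,\epsilon z)$ are contactomorphisms. A transverse link $P\subset J$ therefore determines a transverse satellite $P(\Lambda)\subset S^3$, which depends only on the isotopy classes of $P$ and $\Lambda$. See \cite{NT} for the Legendrian version of this construction.

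Let $P_0$ be the boundary of the annulus $\{z=0,\ |y|\leq 1\}$. We orient the component $y=-1$ by $\partial_x$ and the component $y=1$ by $-\partial_x$, so that both are positively transverse. They are joined by the Legendrian arc
$$e=\{x=z=0,\ |y|\leq 1\}.$$
In terms of $w=z-xy/2$ and polar coordinates $(r,\theta)$ on the $xy$-plane, the contact form near $e$ is $dw+\frac12r^2d\theta$. Near $e$, the two components of $P_0$ form a two-strand braid running in the positive $w$ direction. Let $B$ be a small round-cornered cylinder about the $w$-axis containing $e$, which the strands enter through the bottom and leave through the top.

For $m\geq 0$, let $P_m$ be obtained from $P_0$ by inserting $m$ right-handed half twists about the $w$-axis inside $B$. This only increases $d\theta$ along the strands, so $P_m$ is transverse. It is a knot when $m$ is odd, and $P_0$ is the oriented resolution of the $m$ new crossings.

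Over an interval of $x$-values far from $B$, the two strands of $P_m$ are transversely isotopic to the positive push-offs of two horizontal Legendrian strands with opposite orientations. Let $P_m'$ be the pattern obtained by inserting two crossings in the front of these horizontal strands before taking push-offs. We write $S_\pm$ for the two Legendrian stabilizations.

\begin{lemma}
\label{lem:stab}
If $m$ is odd and $\Lambda$ is any oriented Legendrian knot, then
$$P'_m(S_+\Lambda)=S(P_m(\Lambda))=P'_m(S_-\Lambda).$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Slide the pattern along $S_\pm\Lambda$ until the new zigzag lies between the two inserted crossings. Over this stretch, the satellite is the push-off of a Legendrian tangle. Its front consists of two vertically shifted copies of the zigzag, with one inserted crossing before them and one after.

Each of the two pairs of cusps creates one further crossing between the copies. At the first pair, this crossing and the preceding inserted crossing are the points where one strand meets the two branches of a cusp of the other strand. A Legendrian Reidemeister II move removes both. The same move applies at the second pair, using the other inserted crossing.

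What remains is a pair of disjoint fronts, each with one zigzag, and the two zigzags have the same shape. The strands have opposite orientations, so one has been stabilized positively and the other negatively. A negative Legendrian stabilization does not change the positive push-off, while a positive one stabilizes it \cite{EFM}. The satellite is thus $P_m(\Lambda)$ with one transverse stabilization. Since $P_m(\Lambda)$ is a knot, it does not matter which strand carries it.
\end{proof}

\begin{proposition}
\label{prop:common}
Let $m$ be odd and let $q\geq 3$ be odd. If $\Lambda$ and $\Lambda'$ are Legendrian $(2,-q)$ torus knots with $tb=-2q$, then $S(P_m(\Lambda))=S(P_m(\Lambda'))$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:common}]
By Etnyre and Honda \cite{EH}, Legendrian torus knots are determined by $tb$ and the rotation number. For the $(2,-q)$ torus knot the maximal $tb$ is $-2q$, and the rotation numbers occurring there are the odd integers $r$ with $|r|\leq q-2$. Call these knots $\Lambda_r$. Then $S_+\Lambda_r$ and $S_-\Lambda_{r+2}$ have the same invariants and are isotopic. By Lemma \ref{lem:stab},
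$$S(P_m(\Lambda_r))=P_m'(S_+\Lambda_r)=P_m'(S_-\Lambda_{r+2})=S(P_m(\Lambda_{r+2})).$$
The proposition follows by induction on $r$.
\end{proof}

\section{The branched double cover and the oriented resolution}
\label{sec:res}

Let $Y_m(\Lambda)$ be the double cover of $S^3$ branched along $P_m(\Lambda)$, with its natural contact structure \cite{HKP}. The next lemma is the local form of the correspondence between crossings and contact surgeries used in \cite{HKP} and \cite[Section 7]{BP}.

\begin{lemma}
\label{lem:surgery}
The preimage of $B$ in $Y_0(\Lambda)$ is a standard neighborhood of a Legendrian knot $\tilde e$. For $m\geq 1$, the manifold $Y_m(\Lambda)$ is obtained from $Y_0(\Lambda)$ by contact $(-1/m)$ surgery on $\tilde e$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:surgery}]
The sphere $\partial B$ is convex, with dividing set the equator $\{w=0\}$. The equator separates the two lower endpoints of the tangle $P_m\cap B$ from the two upper ones. The double cover of $B$ branched along this tangle is therefore a solid torus with two longitudinal dividing curves.

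This solid torus is tight. Indeed, the tangle occurs in a closed positive $2$-braid, whose branched double cover is Stein fillable \cite[Theorem 1.3]{HKP}. A tight solid torus with two longitudinal dividing curves is a standard neighborhood of a Legendrian knot \cite{Hon}.

A half twist of the upper endpoints lifts to a Dehn twist along a curve parallel to the dividing set. Passing from $P_0$ to $P_m$ is thus a contact $(\pm1/m)$ surgery. The sign is negative because a positive crossing lifts to a right-handed Dehn twist, which is a Legendrian surgery \cite[Section 3]{HKP}.
\end{proof}

For the rest of this section, $q\geq 3$ is odd and $tb(\Lambda)=-2q$. Let $E(\Lambda)$ be the complement of the standard neighborhood of $\Lambda$ containing the pattern.

\begin{lemma}
\label{lem:cover}
Each of $Y_0(\Lambda)$ and $Y_q(\Lambda)$ has a unique connected $q$-fold cyclic cover. Call these $Z_0(\Lambda)$ and $Z_q(\Lambda)$, and give them the pulled back contact structures.
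\begin{enumerate}
\item $Z_q(\Lambda)$ is obtained from $Z_0(\Lambda)$ by a sequence of Legendrian surgeries.
\item $Z_q(\Lambda)$ contains a copy of the connected $q$-fold cyclic cover of $E(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
The link $P_0(\Lambda)$ bounds an annulus with Seifert matrix $(-2q)$. Hence $H_1(Y_0(\Lambda))\cong\zz/4q$, generated by a lift of a small loop encircling the annulus, that is, of a meridian of $\Lambda$. All surjections $\rho:H_1(Y_0(\Lambda))\to\zz/q$ have the same kernel.

Let $X$ be the exterior of $\tilde e$ in $Y_0(\Lambda)$, and let $\mu,\lambda\subset\partial X$ be the meridian and the contact longitude. The manifolds $Y_0(\Lambda)$ and $Y_q(\Lambda)$ are the fillings of $X$ along $\mu$ and $\mu-q\lambda$. A homomorphism $H_1(X)\to\zz/q$ kills one of these classes if and only if it kills the other. So $Y_q(\Lambda)$ also has a unique connected $q$-fold cyclic cover, and the two covers agree over $X$.

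Let $d$ be the order of $\rho(\lambda)$. The preimage of $\tilde e$ in $Z_0(\Lambda)$ is a Legendrian link with $q/d$ components. Each has meridian $\hat\mu$ covering $\mu$ once and contact longitude $\hat\lambda$ covering $\lambda$ exactly $d$ times. The filling curve $\mu-q\lambda$ lifts to $\hat\mu-(q/d)\hat\lambda$. The filling solid torus is a standard Legendrian neighborhood, and so is each of its finite covers. Thus $Z_q(\Lambda)$ is obtained from $Z_0(\Lambda)$ by contact $\big(-1/(q/d)\big)$ surgery on each component. Such a surgery is Legendrian surgery on $q/d$ parallel copies \cite{DG}, which proves (1).

The meridian of $\Lambda$ has linking number zero with $P_m(\Lambda)$. The preimage of $E(\Lambda)$ in $Y_m(\Lambda)$ therefore consists of two copies of $E(\Lambda)$, both contained in $X$. We saw that $\rho$ sends a lift of the meridian to a generator of $\zz/q$. This proves (2).
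\end{proof}

\section{Tight and overtwisted covers}
\label{sec:covers}

Fix an odd integer $q\geq 7$. We now choose two Legendrian $(2,-q)$ torus knots with $tb=-2q$ for which the covers $Z_q$ behave differently. The first choice relies on the following two results.

\begin{theorem}[{\cite[Section 4]{Gir}}]
\label{thm:giroux}
Let $\xi$ be an $S^1$-invariant contact structure on a circle bundle over a closed orientable surface $F\neq S^2$. Let $\Gamma\subset F$ be the set of Legendrian fibers. If no component of $F\setminus\Gamma$ is a disk, then $\xi$ is universally tight.
\end{theorem}

\begin{theorem}[\cite{Wand}]
\label{thm:wand}
Legendrian surgery on a closed tight contact $3$-manifold yields a tight contact manifold.
\end{theorem}

\begin{proposition}
\label{prop:tight}
There is a Legendrian $(2,-q)$ torus knot $\Lambda$ with $tb(\Lambda)=-2q$ for which $Z_q(\Lambda)$ is tight.
\end{proposition}

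\begin{proof}[Proof of Proposition \ref{prop:tight}]
Write the points of $S^3$ as $(\cos s\,e^{i\theta_1},\sin s\,e^{i\theta_2})$, so that $\xi_{st}$ is the kernel of $\alpha=\cos^2s\,d\theta_1+\sin^2s\,d\theta_2$. The vector field $V=q\,\partial_{\theta_1}-2\,\partial_{\theta_2}$ generates a circle action preserving $\alpha$. Its regular orbits are $(2,-q)$ torus knots. Its orbit space is a sphere with cone points of orders $2$ and $q$.

The function $\alpha(V)=q\cos^2s-2\sin^2s$ vanishes along a single torus $\{s=s_0\}$. This torus projects to a circle $\Gamma$ separating the two cone points. Let $\Lambda$ be an orbit on it. Its contact framing is the torus framing, so $tb(\Lambda)=-2q$.

Choose linear coordinates $(x,z)$ on the tori $\{s=\mathrm{const}\}$ with $V=\partial_x$. Near $s_0$ we then have $\xi_{st}=\ker(dz-y\,dx)$, where $y$ is a function of $s$ with a simple zero at $s_0$. In this standard neighborhood of $\Lambda$, the link $P_0(\Lambda)$ is a pair of regular orbits, one on each side of $\Gamma$.

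Every other orbit links the two components of $P_0(\Lambda)$ equally often up to sign, so it lifts to two closed curves in $Y_0(\Lambda)$. The circle action therefore lifts to $Y_0(\Lambda)$. The contact structure there can be taken to be invariant, since the smoothing near the branch locus takes place in an invariant local model, and the orbits near the branch locus remain transverse.

The new orbit space is the double cover of the old one, branched at one regular point on each side of $\Gamma$. It is a sphere with cone points of orders $2,2,q,q$. The Legendrian orbits form one circle, which divides it into disks with cone points of orders $(2,2)$ and $(q,q)$. These disks have orbifold Euler characteristics $0$ and $2/q-1$.

The orbit space is a hyperbolic orbifold, so it is finitely covered by a closed surface $F$ of genus at least two. Pulling back gives a finite cover of $Y_0(\Lambda)$ which is a circle bundle over $F$ with an invariant contact structure. Each component of the complement of the Legendrian fibers in $F$ covers one of the two orbifold disks. It therefore has non-positive Euler characteristic, and is not a disk.

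By Theorem \ref{thm:giroux}, $Y_0(\Lambda)$ is universally tight. In particular $Z_0(\Lambda)$ is tight. By Lemma \ref{lem:cover}(1) and Theorem \ref{thm:wand}, so is $Z_q(\Lambda)$.
\end{proof}

For the second choice we use Gompf's observation \cite{Gom} that stabilizations of both signs produce overtwisted covers. We include a proof of the case we need, using the convex surface theory of \cite{Hon}. Let $U$ be the Legendrian unknot with $tb=-3$ and rotation number $0$, and let $E(U)$ be the complement of a standard neighborhood.

\begin{lemma}
\label{lem:ot}
Every connected cover of $E(U)$ of finite degree at least three is overtwisted.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ot}]
The manifold $E(U)$ is a solid torus whose boundary has two dividing curves. Choose a convex meridian disk $D$ whose Legendrian boundary meets them in six points. Its dividing set consists of three arcs. The two sides of the dividing set have equal Euler characteristics, because $U$ has rotation number $0$. Hence the three arcs are parallel. If their endpoints are labeled cyclically by $\zz/6$, they realize a matching $a\mapsto c-a$ with $c$ odd.

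Cut the cover along the lifts of $D$. For $i=1,2$, let $B_i$ be the union of $i$ consecutive pieces, with its edges rounded. Each $B_i$ is an embedded ball with convex boundary.

Once around $E(U)$, the dividing curves on the boundary torus advance by an even number $2t$ of positions. There are exactly two such curves, so $t\not\equiv0\pmod 3$. Rounding the two edges of $B_i$ contributes a further shift $\epsilon=\pm1$, which does not depend on $i$. The dividing set of $\partial B_i$ is therefore obtained by joining two copies of the matching with a shift of
$$u_i=2ti+\epsilon.$$
The composite of the two matchings is translation by $\pm2u_i$ on $\zz/6$. So the dividing set is connected if $u_i\not\equiv0\pmod 3$, and has three components otherwise.

The ball $B_1$ is $E(U)$ cut along $D$, so it is tight. By Giroux's criterion its boundary has a connected dividing set, and $u_1\not\equiv 0\pmod 3$. Since $2t$ and $\epsilon$ are both non-zero modulo $3$, this forces $2t\equiv\epsilon$. Then $u_2\equiv3\epsilon\equiv0\pmod 3$. The sphere $\partial B_2$ has three dividing curves, and Giroux's criterion shows that the cover is overtwisted.
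\end{proof}

\begin{proposition}
\label{prop:ot}
There is a Legendrian $(2,-q)$ torus knot $\Lambda'$ with $tb(\Lambda')=-2q$ for which $Z_q(\Lambda')$ is overtwisted.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:ot}]
Since $q\geq7$, we can stabilize $U$ inside its standard neighborhood to obtain an unknot $U_1$ with $tb(U_1)=-(q-1)/2$. Let $\Lambda'$ be the Legendrian satellite of $U_1$ whose pattern has two coherently oriented strands and one negative half twist, drawn with one crossing and two cusps. The pattern has $tb=-2$. So $\Lambda'$ is a $(2,-q)$ torus knot, and
$$tb(\Lambda')=4\,tb(U_1)-2=-2q.$$

The knot $\Lambda'$ lies in the standard neighborhood of $U$ with winding number two. Hence $E(U)\subset E(\Lambda')$, and a generator of $H_1(E(U))$ maps to twice the meridian of $\Lambda'$. As $q$ is odd, the preimage of $E(U)$ in the $q$-fold cyclic cover of $E(\Lambda')$ is connected. It is overtwisted by Lemma \ref{lem:ot}, and it embeds in $Z_q(\Lambda')$ by Lemma \ref{lem:cover}(2).
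\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flype}]
Let $T_q=P_q(\Lambda)$ and $T_q'=P_q(\Lambda')$, with $\Lambda$ and $\Lambda'$ as in Propositions \ref{prop:tight} and \ref{prop:ot}. These are knots because $q$ is odd, and $S(T_q)=S(T_q')$ by Proposition \ref{prop:common}.

Suppose that they are flype-equivalent. By Theorem \ref{thm:hkp} there is a contactomorphism from $Y_q(\Lambda)$ to $Y_q(\Lambda')$. Each of these manifolds has a unique connected $q$-fold cyclic cover, so it lifts to a contactomorphism from $Z_q(\Lambda)$ to $Z_q(\Lambda')$. This is impossible, since the first is tight and the second is overtwisted.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
For $0\leq i\leq N$, let $K_i$ be the transverse connected sum of $i$ copies of $T_7$ and $N-i$ copies of $T_7'$. A stabilization of a connected sum can be moved to any summand. Since $S(T_7)=S(T_7')$, it follows that $S(K_i)=S(K_{i+1})$ for all $i<N$.

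The branched double cover of $K_i$ is the contact connected sum of $i$ copies of $Y_7(\Lambda)$ and $N-i$ copies of $Y_7(\Lambda')$. Both summands are Stein fillable, and hence tight. Indeed, $P_0(\Lambda)$ and $P_0(\Lambda')$ bound Legendrian ribbons, so they are closures of strongly quasipositive braids \cite{Hay}. Their double covers are then Stein fillable \cite[Theorem 1.3]{HKP}, and Lemma \ref{lem:surgery} applies.

A homomorphism from the first homology of this connected sum to $\zz/7$ is a tuple $(\rho_1,\dots,\rho_N)\in(\zz/7)^N$. If it is non-zero, the corresponding cover is assembled by contact connected sums, some of which join a component to itself. The pieces are one copy of $Z_7(\Lambda)$ or $Z_7(\Lambda')$ for each $l$ with $\rho_l\neq0$, and seven copies of the $l$th summand for each $l$ with $\rho_l=0$. These operations preserve tightness \cite{Col}, and they can be performed away from an overtwisted disk.

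The cover is therefore tight exactly when $\rho_l=0$ on every $Y_7(\Lambda')$ summand. The number of non-zero homomorphisms with tight cover is thus $7^i-1$. This number is a contactomorphism invariant, and Theorem \ref{thm:hkp} completes the proof.
\end{proof}

\section{The element $\psi$ and the axis filtration}
\label{sec:kappa}

We work with $\zz/2$ coefficients. Let $\beta\in B_n$, and draw its closure $\hat\beta$ in an annulus around the braid axis. A generator of the Khovanov complex is a complete resolution whose circles are labeled by $v_+$ or $v_-$. Its \emph{annular grading} $k$ is the number of essential circles labeled $v_+$ minus the number labeled $v_-$.

The differential does not increase $k$, so the generators with $k\leq i$ span a subcomplex $\FF_i$. The homology of the associated graded complex is the annular Khovanov homology $AKh^h(\hat\beta;k)$, where $h$ is the homological grading. It is defined for any link in the thickened annulus and is invariant under isotopy there \cite{APS,Rob}.

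The lowest level $\FF_{-n}$ is spanned by the cycle $\widetilde\psi$, the oriented resolution with every circle labeled $v_-$. It has $h=0$, and its class is the transverse invariant $\psi$ \cite{Pla}. The invariant of Hubbard and Saltz is
$$\kappa(\beta)=n+\min\{\,i : \widetilde\psi \text{ is a boundary in }\FF_i\,\},$$
which is finite exactly when $\psi=0$.

In \cite[Section 4]{BP}, the non-oriented resolutions are absent from the lowest filtration level because the binding has smaller genus there. We arrange for them to be absent from many levels, by stabilizing all the strands of a braid together.

Fix $\beta\in B_m$ with $m\geq2$, fix $j\geq1$, and put $n=jm$. Divide $n$ strands into $j$ consecutive bundles of $m$ strands. Let $X_i\in B_n$ be the positive crossing of the $i$th and $(i+1)$st bundles, and let $\Delta^2\in B_m$ be the full twist. Define
$$\beta_j=b\,X_1X_2\cdots X_{j-1},\qquad b=\beta\,\Delta^{-2(j-1)},$$
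where $b$ is placed on the first bundle.

\begin{lemma}
\label{lem:spiral}
The closures of $\beta_j$ and $\beta$ are transversely isotopic.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:spiral}]
The link $\hat\beta_j$ is a closed braid in a thin neighborhood of the closure $C$ of $\sigma_1\cdots\sigma_{j-1}$. Its pattern is $b$ with respect to the blackboard framing of $C$. That framing is $j-1$, so the pattern is $\beta$ with respect to the Seifert framing.

The knot $C$ is transversely isotopic to the closed $1$-braid, and this isotopy extends to an ambient contact isotopy. It carries $\hat\beta_j$ to a closed braid with pattern $\beta$ in a thin neighborhood of the closed $1$-braid. Braid isotopies in a sufficiently thin neighborhood of a transverse knot are transverse isotopies, so the result is $\hat\beta$.
\end{proof}

\begin{lemma}
\label{lem:support}
If $h<0$ and $|k|>n-2j$, then $AKh^h(\hat\beta_j;k)=0$.
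\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:support}]
Filter the annular complex of $\hat\beta_j$ by the face of the cube spanned by the crossings of $b$. Up to grading shifts, the subquotients are the annular complexes of the diagrams $D_v$ obtained by giving $b$ a complete resolution $v$. It suffices to show that no subquotient has homology in the stated range.

If $v$ is the oriented resolution, then $D_v$ is the closure of the positive braid $X_1\cdots X_{j-1}$, and there is no shift in $h$. This subquotient is supported in gradings $h\geq0$.

For any other $v$, the resolved tangle has a turnback, so it has $t\leq m-2$ through strands. Slide its turnbacks on one side all the way along $C$, until they reach the other side of the tangle. This is an isotopy in the thickened annulus. Afterwards the link runs along $C$ in $t$ parallel strands, except in one small box. A radial arc missing the box meets the new diagram in $jt\leq n-2j$ points. Every resolution of it then has at most $n-2j$ essential circles. By isotopy invariance, $AKh(D_v;k)=0$ for $|k|>n-2j$.
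\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Let $\beta$ be a braid representative of $T$ with at least two strands. By Lemma \ref{lem:spiral}, each $\beta_j$ represents $T$, so $\kappa(\beta_j)$ is finite.

Let $i<-n+2j$. By Lemma \ref{lem:support}, every graded piece of $\FF_i/\FF_{-n}$ has vanishing homology in grading $h=-1$. Hence $H^{-1}(\FF_i/\FF_{-n})=0$, and $H^0(\FF_{-n})\to H^0(\FF_i)$ is injective. So $\widetilde\psi$ is not a boundary in $\FF_i$, and
$$\kappa(\beta_j)\geq2j.$$

Now take $\beta=\sigma_1^{-1}\in B_2$. Its closure is the unknot with self-linking number $-3$, and $\psi=0$ because it is stabilized \cite{Pla}. Here $n=2j$, so Lemma \ref{lem:support} says that $AKh^{-1}(\hat\beta_j;k)=0$ for all $k\neq0$. In particular $H^{-1}(\FF_n/\FF_0)=0$, and $H^0(\FF_0)\to H^0(\FF_n)$ is injective. Since $\widetilde\psi$ is a boundary in the whole complex $\FF_n$, it is a boundary in $\FF_0$. Thus $\kappa(\beta_j)\leq n=2j$, and equality holds.
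\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:long}]
Every link type has a stabilized transverse representative, and $\psi$ vanishes for it. Theorem \ref{thm:kappa} gives a braid representative with $2j\leq\kappa<\infty$. The cycle $\widetilde\psi$ spans the lowest filtration level. By the definition of $\kappa$, its class is killed by a differential which lowers the annular grading by exactly $\kappa$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{The smallest cases}

\begin{example}
The $(2,-7)$ torus knot has six Legendrian representatives with $tb=-14$, with rotation numbers $\pm1,\pm3,\pm5$. The six knots $P_7(\Lambda_r)$ have self-linking number $7$ and a common stabilization. Their underlying knot bounds a linear plumbing of one annulus of framing $-14$ with seven positive Hopf bands. Its determinant is $28\cdot8-7=217=7\cdot31$, in agreement with Lemma \ref{lem:cover}. The knot $T_7'$ is obtained from a representative with rotation number $\pm1$.
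\end{example}

\begin{example}
The braids with $\kappa=2j$ in the proof of Theorem \ref{thm:kappa} are
$$\beta_j=\sigma_1^{1-2j}\prod_{i=1}^{j-1}\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}\ \in\ B_{2j}.$$
For instance, the closure of $\sigma_1^{-5}\,\sigma_2\sigma_1\sigma_3\sigma_2\,\sigma_4\sigma_3\sigma_5\sigma_4$ is the once-stabilized unknot, and this braid has $\kappa=6$.
\end{example}

\subsection{Some limitations}
The branched double covers of $T_q$ and $T_q'$ are both Stein fillable. No test for tightness or fillability of the double cover itself can separate them, which is why we passed to a further cover.

Theorem \ref{thm:flype} shows that the flype invariance proved in \cite{LNS} does not by itself imply that the filtered Plamenevskaya invariants agree for knots with a common stabilization. We do not settle whether they always agree, nor whether $\psi$ is effective. Finally, Theorem \ref{thm:kappa} concerns the large values of $\kappa$ on a transverse class. It gives no information about the minimum of $\kappa$ over all braid representatives.

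\end{document}
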